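\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{conjecture}{Conjecture}[section]

\title{Connectivity keeping trees in $k$-connected bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Luo, Tian and Wu conjectured that, for a tree $T$ with bipartition $(X,Y)$, every $k$-connected bipartite graph $G$ with $\delta(G)\ge k+\max\{|X|,|Y|\}$ has a subtree $T'\cong T$ with $\kappa(G-V(T'))\ge k$.

We prove this for every $k$ and every tree when $\kappa(G)=k$, and we find $T'$ inside any given fragment of $G$. We also prove it, with no upper bound on $\kappa(G)$, whenever $\delta(G)\ge 10k-17$. Hence, for each $k$, the conjecture holds with its sharp degree bound for all but finitely many trees. The case in which $k\ge4$, $\kappa(G)>k$ and $\delta(G)\le 10k-18$ is left open.
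\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple, and terms that we do not define follow \cite{Bondy}. We write $V(G)$, $\delta(G)$ and $\kappa(G)$ for the vertex set, the minimum degree and the connectivity of $G$. A \emph{copy} of a tree $T$ is a subgraph isomorphic to $T$. If $S$ is a minimum cut set of $G$, then a union of some, but not all, components of $G-S$ is a \emph{fragment} of $G$ to $S$.

The subject begins in 1972 with Chartrand, Kaugars and Lick \cite{CKL}, who showed that a $k$-connected graph of minimum degree at least $\lfloor 3k/2\rfloor$ has a vertex whose deletion leaves a $k$-connected graph. In 2008, Fujita and Kawarabayashi \cite{FK} asked for a removable connected subgraph of any given order. Mader \cite{Mader} found a removable path in 2010 and proposed the following.

\begin{conjecture}[Mader \cite{Mader}]\label{cmader}
If $T$ is a tree of order $m$ and $G$ is a $k$-connected graph with $\delta(G)\ge\lfloor 3k/2\rfloor+m-1$, then $\kappa(G-V(T'))\ge k$ for some copy $T'$ of $T$ in $G$.
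\end{conjecture}

The case $k=1$ is due to Diwan and Tholiya \cite{DT}, and the cases $k\le3$ to Hong and Liu \cite{HL}. Ma, Liu, Zhang and Hong \cite{MLZH1} treated, for all $k$, the trees that consist of a path and one further leaf.

In a bipartite graph, a vertex has neighbors in only one class of a copy of $T$. This suggests a much smaller degree bound, which was conjectured in 2022.

\begin{conjecture}[Luo, Tian and Wu \cite{LTW}]\label{cltw}
If $T$ is a tree with bipartition $(X,Y)$ and $G$ is a $k$-connected bipartite graph with $\delta(G)\ge k+\max\{|X|,|Y|\}$, then $\kappa(G-V(T'))\ge k$ for some copy $T'$ of $T$ in $G$.
\end{conjecture}

The bound cannot be lowered for any tree, as $K_{n,n}$ with $n=k+\max\{|X|,|Y|\}-1$ shows. Yang and Tian verified Conjecture \ref{cltw} for paths of odd order \cite{YT2}, and for caterpillars and spiders with small $k$ \cite{YT1}. Hong, Wu and Liu proved it for all trees when $k\le3$; see the account in \cite{MLZH2}. For arbitrary $k$ and arbitrary trees of order $m$, Chu, Fujita, Park and Ryu \cite{CFPR} showed that minimum degree $2k+3m-4$ suffices in triangle-free graphs, and refined this for bipartite graphs. Work on triangle-free graphs by Fujita \cite{Fujita} and in \cite{MLZH1} led to the following result.

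\begin{theorem}[Ma, Liu, Zhang and Hong \cite{MLZH2}]
Conjecture \ref{cltw} holds for every $k$ when $T$ is a path or is obtained from a path by attaching one leaf.
\end{theorem}

For $k\ge4$, these results reach the conjectured bound only for paths and trees very close to paths. Our first theorem covers every tree and every $k$, in graphs whose connectivity is exactly $k$.

\begin{theorem}\label{exact}
Let $T$ be a tree with bipartition $(X,Y)$, and let $G$ be a bipartite graph with $\kappa(G)=k\ge1$ and $\delta(G)\ge k+\max\{|X|,|Y|\}$. Then every fragment of $G$ contains a copy $T'$ of $T$ such that $\kappa(G-V(T'))\ge k$.
\end{theorem}

Our second theorem allows any connectivity.

\begin{theorem}\label{large}
Let $T$ be a tree with bipartition $(X,Y)$, let $k\ge1$, and let $G$ be a $k$-connected bipartite graph with
\[
\delta(G)\ge\max\{k+|X|,\ k+|Y|,\ 10k-17\}.
\]
Then $G$ contains a copy $T'$ of $T$ such that $\kappa(G-V(T'))\ge k$.
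\end{theorem}

Thus Conjecture \ref{cltw} is true for every tree with $\max\{|X|,|Y|\}\ge 9k-17$. We do not settle it completely. What remains is the case in which $k\ge4$, $\kappa(G)>k$ and $\delta(G)\le10k-18$. For each $k$, this concerns finitely many trees.

Our argument shares some features with the method of \cite{MLZH1}, which builds on \cite{Mader}. There one advances along a path one vertex at a time, passes to a smaller fragment when one appears, and returns to the graph those vertices that already have $k$ neighbors outside the fragment. For a general tree we must also return vertices with fewer such neighbors. We keep track of them by vectors in a $k$-dimensional space, in the spirit of the geometric description of connectivity by Linial, Lov\'asz and Wigderson \cite{LLW}. The shape of $T$ then matters only in the following statement.

\begin{proposition}\label{move}
Let $T$ be a tree whose two classes have at most $t$ vertices each. Let $H$ be a bipartite graph that contains a copy of $T$ and has more vertices than $T$. If $\delta(H)\le t$, then some copy of $T$ in $H$ misses a vertex of degree at most $t$.
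\end{proposition}

The idea of re-embedding a tree so as to release a vertex is due to Hong and Liu \cite{HL}. A statement of this kind is already needed for $k=1$, so we claim no priority for it over Hong, Wu and Liu. We include a full proof.

Section \ref{prelim} fixes notation and gives three lemmas. Section \ref{secexact} proves Theorem \ref{exact}, first in a version with subspaces (Subsection \ref{subanch}) and then in full (Subsection \ref{subexact}). Section \ref{seclarge} proves Theorem \ref{large}, and Section \ref{secmove} proves Proposition \ref{move}.

\section{Preliminaries}\label{prelim}

From now on, $k$ and $t$ are positive integers, and $T$ is a tree whose two classes have at most $t$ vertices each. For a graph $H$ and $C\subseteq V(H)$, let $N_H(C)$ be the set of vertices outside $C$ with a neighbor in $C$, and let $N_H[C]=C\cup N_H(C)$. We write $|H|$ for the order of $H$ and $e(H)$ for its number of edges. Angle brackets denote linear span.

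\begin{lemma}\label{basic}
Let $H$ be a nonempty bipartite graph.
\begin{enumerate}[label=(\roman*)]
\item Every vertex of $H$ has at most $t$ neighbors in any copy of $T$.
\item If $\delta(H)\ge t$, then $H$ contains a copy of $T$.
\item If $\delta(H)\ge k$, $C\ne\emptyset$ and $|N_H(C)|\le k-1$, then $|N_H[C]|\ge2k$ and $|C|\ge k+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The two classes of a copy of $T$ lie on different sides of $H$. This gives (i), and greedy embedding gives (ii). In (iii), the set $C$ spans an edge, and the ends of this edge have disjoint neighborhoods inside $N_H[C]$.
\end{proof}

The next bound is proved by Krone \cite{Krone} for triangle-free graphs. We repeat the short argument.

\begin{lemma}[Krone \cite{Krone}]\label{krone}
Let $k\ge2$. If $H$ is bipartite, $|H|\ge2(k-1)$ and $H$ has no $k$-connected subgraph, then $e(H)\le(k-1)(|H|-k+1)$. In particular, every nonempty bipartite graph of minimum degree at least $2(k-1)$ has a $k$-connected subgraph.
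\end{lemma}
\begin{proof}
Put $s=k-1$ and use induction on $n=|H|$. If $n=2s$, then $e(H)\le s^2$. If $n>2s$ and some vertex has degree at most $s$, delete it. Otherwise $\delta(H)\ge k$, and $H$ is the union of two proper induced subgraphs that share at most $s$ vertices. By Lemma \ref{basic}(iii), their orders $n_1,n_2$ are at least $2k$. Hence $e(H)\le s(n_1-s)+s(n_2-s)\le s(n-s)$.
\end{proof}

\begin{definition}
Let $E$ be a real vector space of dimension $k$, and let $U$ assign a subspace $U_v\subseteq E$ to each vertex $v$ of a graph $H$. For $C\subseteq V(H)$, put
\[
U(C)=\sum_{v\in C}U_v,\qquad \lambda_{H,U}(C)=|N_H(C)|+\dim U(C).
\]
The pair $(H,U)$ is \emph{anchored} if $\lambda_{H,U}(C)\ge k$ for every nonempty $C\subseteq V(H)$. A vertex $v$ is \emph{full} if $U_v=E$.
\end{definition}

We use the same letter $U$ for its restriction to a subgraph. The empty graph is anchored.

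\begin{lemma}\label{forms}
Let $K$ be a nonempty bipartite graph, and let $E'$ be a real vector space of dimension $k'\le k$. Suppose that subspaces $U_v\subseteq E'$ satisfy $d_K(v)+\dim U_v\ge k+t$ for all $v\in V(K)$. Let $\xi_1,\dots,\xi_n$ be linearly independent linear forms on $E'$, and let $\Gamma_i$ be the set of vertices $v$ such that $\xi_i$ does not vanish on $U_v$.
\begin{enumerate}[label=(\roman*)]
\item If every $\Gamma_i$ is an independent set of $K$, then $|K|\ge2(k+t-k')+n$.
\item If $k'=k$ and $K^*$ is an induced subgraph with $(K^*,U)$ anchored, then $\Gamma_1\cup\dots\cup\Gamma_n$ contains at least $\min\{n,|K^*|\}$ vertices of $K^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Since $\delta(K)\ge t$, there is an edge $xy$. Each $\xi_i$ vanishes on $U_x$ or on $U_y$, so $\dim U_x+\dim U_y\le2k'-n$. Now use $|K|\ge d_K(x)+d_K(y)$.

(ii) Let $C=V(K^*)\setminus\bigcup_i\Gamma_i$. If $C=\emptyset$, there is nothing to prove. Otherwise $\dim U(C)\le k-n$, so $|N_{K^*}(C)|\ge n$, and $N_{K^*}(C)\subseteq\bigcup_i\Gamma_i$.
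\end{proof}

\section{Proof of Theorem \ref{exact}}\label{secexact}

\subsection{The case of anchored pairs}\label{subanch}

Both main theorems will be derived from the following one.

\begin{theorem}\label{anch}
Let $H$ be a bipartite graph that contains a copy of $T$, and let $(H,U)$ be anchored. Suppose that $d_H(v)+\dim U_v\ge k+t$ for every vertex $v$ that is not full. Then $H$ contains a copy $T'$ of $T$ such that $(H-V(T'),U)$ is anchored.
\end{theorem}

\begin{proof}
Take a counterexample with $|H|$ minimum. Then $|H|>|T|$. Write $V=V(H)$ and $N=N_H$. A vertex that is not full has degree at least $t+1$.

\begin{claim}\label{nofull}
No vertex is full.
\end{claim}
\begin{proof}
Suppose that some vertex is full. Then there is a full vertex $x$ such that $H-x$ contains a copy of $T$. This follows from Proposition \ref{move} if $\delta(H)\le t$, and from Lemma \ref{basic}(ii) otherwise.

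Choose $e\in E$ outside all proper subspaces of the form $U(C)$. Put $U'_v=U_v+\langle e\rangle$ for $v\in N(x)$, and $U'_v=U_v$ for all other $v\ne x$. Let $H_0$ be an induced subgraph containing $x$, and let $C\subseteq V(H_0-x)$. Then either $U(C)=E$ or $\lambda_{H_0-x,U'}(C)=\lambda_{H_0,U}(C)$. With $H_0=H$, this shows that $(H-x,U')$ satisfies the hypotheses of the theorem. Let $T'$ be the copy given by minimality. Taking $H_0=H-V(T')$, and noting that $U(C)=E$ whenever $x\in C$, we see that $(H-V(T'),U)$ is anchored. This is a contradiction.
\end{proof}

Let $L$ be a subspace of largest dimension among the $U_v$. Then $L\ne E$, and $L\subseteq U_v$ implies $U_v=L$. Every component $K$ of $H$ has $U(V(K))=E$. Hence there is a path $Q=q_0q_1\cdots q_\ell$ with $U_{q_0}=L$ and $U_{q_\ell}\not\subseteq L$. Choose $Q$ as short as possible. Then $Q$ is induced, $\ell\ge1$, and $U_{q_h}\ne L$ for $h\ge1$.

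\begin{claim}\label{two}
Every vertex $v$ has at most two neighbors on $Q$. If it has two, then $U_v\subsetneq L$.
\end{claim}
\begin{proof}
For $v$ on $Q$, this follows from the choice of $Q$. Let $v\notin V(Q)$ be adjacent to $q_g$ and $q_h$, where $g<h$. As $H$ is bipartite and $Q$ is shortest, $h=g+2$. So there is no third neighbor. The paths $q_0\cdots q_gv$ and $vq_h\cdots q_\ell$ are shorter than $Q$, which gives $U_v\subseteq L$ and $U_v\ne L$.
\end{proof}

Fix $b\in U_{q_\ell}\setminus L$. Choose $a\in L$ such that, for every $C\subseteq V$ with $L\not\subseteq U(C)$,
\begin{equation}\label{generic}
a\notin U(C)\quad\text{and}\quad(\ell+1-h)a+(h+1)b\notin U(C)\quad(0\le h\le\ell).
\end{equation}
This is possible because each of these finitely many conditions excludes at most a proper affine subspace of $L$.

We now turn the vertices of $Q$ into vectors one at a time. Enlarge $E$ by new basis vectors $e_v$, $v\in V$. Put $Q_j=\{q_h:0\le h\le\ell,\ h<j\}$. Any mention of the nonexistent vertex $q_{\ell+1}$ is to be ignored. Let $f_j=e_{q_j}$ for $j\le\ell$, and let $f_{\ell+1}=b$. For $0\le j\le\ell+1$, define
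\[
p_j(v)=e_v\quad(v\notin Q_j),\qquad p_j(q_h)=\frac{j-h}{j+1}\,a+\frac{h+1}{j+1}\,f_j\quad(h<j).
\]
Thus $a,p_j(q_0),\dots,p_j(q_{j-1}),f_j$ are distinct points on a line, and any two of them span $\langle a,f_j\rangle$. For $C\subseteq V\setminus Q_j$, put
\[
W_j(C)=U(C)+\langle p_j(w):w\in N[C]\rangle,\qquad\lambda_j(C)=\dim W_j(C)-|C|.
\]
Note that $\lambda_0=\lambda_{H,U}$.

\begin{claim}\label{indep}
If $v\notin Q_{j+1}$, then the vectors $p_j(w)$, $w\in N(v)$, are linearly independent modulo $U_v$.
\end{claim}
\begin{proof}
A neighbor $w\notin Q_{j+1}$ has the coordinate $e_w$ to itself, so only neighbors in $Q_{j+1}$ matter. Suppose there is exactly one, say $w$. If $j\le\ell$, then $p_j(w)\notin E$. If $j=\ell+1$, then $p_j(w)\notin U_v$, by \eqref{generic} when $U_v\ne L$ and because $b\notin L$ when $U_v=L$. Suppose there are two. Their vectors span $\langle a,f_j\rangle$. By Claim \ref{two} and \eqref{generic}, we have $U_v\subsetneq L$ and $a\in L\setminus U_v$, while $f_j\notin L$.
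\end{proof}

For $F\subseteq V\setminus Q_{j+1}$ and $v\in F$, put
\[
U^{j,F}_v=U_v+\langle p_j(w):w\in N(v)\setminus F\rangle.
\]
These spaces involve no $e_w$ with $w\in F$. Hence $W_j(C)$ is the direct sum of $U^{j,F}(C)$ and $\langle e_w:w\in N[C]\cap F\rangle$ for $C\subseteq F$. Together with Claim \ref{indep}, this gives
\begin{equation}\label{sub}
\lambda_j(C)=|N_{H[F]}(C)|+\dim U^{j,F}(C),\qquad d_{H[F]}(v)+\dim U_v^{j,F}\ge k+t
\end{equation}
for all $C\subseteq F$ and $v\in F$.

From now on, $j$ is the largest index in $\{0,\dots,\ell+1\}$ such that
\begin{equation}\label{good}
\lambda_j(C)\ge k\quad\text{for every nonempty }C\subseteq V\setminus Q_j,
\end{equation}
and we write $p=p_j$.

Suppose that $j\le\ell$. Let $\pi$ be the linear map that sends $e_{q_j}$ to $p_{j+1}(q_j)$ and fixes $E$ and every other $e_v$. Its kernel is spanned by $e_{q_j}-p_{j+1}(q_j)$, and $\pi(p_j(w))=p_{j+1}(w)$ for all $w$. Hence $W_{j+1}(C)=\pi(W_j(C))$ for $C\subseteq V\setminus Q_{j+1}$. Call a nonempty set $F\subseteq V\setminus Q_{j+1}$ \emph{tight} if $\lambda_j(F)=k$ and $e_{q_j},f_{j+1}\in W_j(F)$.

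\begin{claim}\label{tight}
If $j\le\ell$, then there is a tight set.
\end{claim}
\begin{proof}
By the choice of $j$, some nonempty $F\subseteq V\setminus Q_{j+1}$ has $\lambda_{j+1}(F)<k$. Then $\lambda_j(F)=k$ and $e_{q_j}-p_{j+1}(q_j)\in W_j(F)$. In particular, $F$ has a neighbor $q_h\in Q_{j+1}$. If $a\in W_j(F)$, it follows that $e_{q_j}$ and $f_{j+1}$ lie in $W_j(F)$, as required.

Suppose that $a\notin W_j(F)$. Then $q_h$ is the only neighbor of $F$ in $Q_{j+1}$, and $a\notin U(F)$. The space $W_j(F)$ is spanned by $p_j(q_h)$ and
\[
W'=U(F)+\langle e_w:w\in N[F]\setminus Q_{j+1}\rangle,
\]
and $\pi$ is the identity on $W'$. Moreover, $p_{j+1}(q_h)\notin W'$. For $j<\ell$, this holds because its component in $E$ is a nonzero multiple of $a$. For $j=\ell$, it holds by \eqref{generic}. So $\pi$ is injective on $W_j(F)$, a contradiction.
\end{proof}

For a tight set $F$, let $m(F)$ be the least integer $g\in\{-1,0,\dots,j-1\}$ for which one of the following holds: $g=-1$ and $a\in U(F)$; or $g\ge0$ and $q_g\in N(F)$; or $g=j-1$. We choose a set $F$ according to three cases.

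\medskip
{\bf Case 1.} $j=\ell+1$. Let $F=V\setminus V(Q)$. This set is nonempty since $d_H(q_0)\ge2$. As $W_j(F)\subseteq E+\langle e_w:w\in F\rangle$, we have $\lambda_j(F)=k$.

{\bf Case 2.} $j\le\ell$, and some tight set is disjoint from $Q_{j+2}$. Let $F$ be such a set with $m(F)$ maximum.

{\bf Case 3.} $j<\ell$, and every tight set contains $q_{j+1}$. Let $F$ be any tight set.
\medskip

In every case, $F\cap Q_{j+1}=\emptyset$ and $\lambda_j(F)=k$. Put
\[
U'=U^{j,F},\qquad E'=U'(F),\qquad S=N(F)\setminus Q_j,\qquad S_0=S\setminus\{q_j\}.
\]
By \eqref{sub} and \eqref{good}, we have $\dim E'=k$, the pair $(H[F],U')$ is anchored, and $\delta(H[F])\ge t$. For $w\in S$, we have $e_w\in E'$. Let $\xi_w$ denote the coordinate form of $e_w$. If $w\in S_0$, then $\xi_w$ vanishes on $U'_v$ unless $v\in N(w)$.

\begin{claim}\label{copy}
There is a copy $T'$ of $T$ in $H[F]$ such that, with $F^*=F\setminus V(T')$, the pair $(H[F^*],U')$ is anchored and $H$ has a matching of $S_0$ into $F^*$. In Case 3, we may further require that $q_{j+1}\in F^*$ and that the matching does not cover $q_{j+1}$.
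\end{claim}
\begin{proof}
In Cases 1 and 2, Lemma \ref{basic}(ii) and the minimality of $H$ give a copy $T'$ with $(H[F^*],U')$ anchored. Apply Lemma \ref{forms} to the forms $\xi_w$, $w\in S_0$. Part (i) gives $|F^*|\ge|F|-2t\ge|S_0|$. Part (ii), applied to each subset of $S_0$, then gives Hall's condition.

In Case 3, let $x=q_{j+1}$ and $F_1=F\setminus\{x\}$, which is nonempty. Put $U''_v=U'_v+\langle e_{q_j}\rangle$ for $v\in N(x)\cap F_1$, and $U''_v=U'_v$ for all other $v\in F_1$. A vertex $v\in N(x)\cap F_1$ has no neighbor in $Q_{j+1}$ except possibly $q_{j-1}$, and if it is adjacent to $q_{j-1}$, then $a\notin U_v$ by Claim \ref{two}. Hence $e_{q_j}\notin U'_v$. It follows that $d_{H[F_1]}(v)+\dim U''_v\ge k+t$ for all $v\in F_1$.

For nonempty $C\subseteq F_1$, we have $\lambda_{H[F_1],U''}(C)=\lambda_j(C)$ unless $x\in N(C)$ and $e_{q_j}\in U'(C)$. In that event the left side equals $\lambda_j(C)-1$, and $\lambda_j(C)\ge k+1$ because $C$ is not tight. So $(H[F_1],U'')$ is anchored. The argument of the first paragraph now gives a copy $T'$ in $H[F_1]$ such that $(H[F_1]-V(T'),U'')$ is anchored, and a matching of $S_0$ into $F_1\setminus V(T')$.

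Finally, let $\emptyset\ne C\subseteq F^*$. If $C\ne\{x\}$, then, as $e_{q_j}\in U'_x$,
\[
\lambda_{H[F^*],U'}(C)\ge\lambda_{H[F^*\setminus\{x\}],U''}(C\setminus\{x\})\ge k.
\]
If $C=\{x\}$, then the bound $k$ follows from \eqref{sub} and Lemma \ref{basic}(i).
\end{proof}

In Case 2, the vertex $q_j$ need not have a neighbor in $F^*$. The next claim provides a substitute.

\begin{claim}\label{segment}
In Case 2, suppose that $q_j\in S$ and $Z_0\subseteq S_0$. Then the set $Z_0\cup\{q_h:m(F)<h\le j\}$ has at least $|Z_0|+1$ neighbors in $F^*$.
\end{claim}
\begin{proof}
We first show that $|F|\ge2t+|S_0|+1$. If $F$ has no neighbor in $Q_j$, apply Lemma \ref{forms}(i) to all forms $\xi_w$, $w\in S$. Otherwise $W_j(F)$ contains $a$ as well as $e_{q_j}$ and $f_{j+1}$. It then contains the kernel of $\pi$, so $\lambda_{j+1}(F)=k-1$. Since $F\cap Q_{j+2}=\emptyset$, we may use \eqref{sub} with $j+1$ in place of $j$. Lemma \ref{forms}(i), applied to $U^{j+1,F}$ and the forms $\xi_w$ with $w\in S_0\setminus\{q_{j+1}\}$, gives $|F|\ge2(t+1)+|S_0|-1$. In both cases, $|F^*|\ge|Z_0|+1$.

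Let $m=m(F)$. Put $E''=U(F)$ if $m=-1$, and $E''=U(F)+\langle p(q_m)\rangle$ if $m\ge0$. In the latter case, $a\notin U(F)$ and $m<j$. Hence $e_{q_j}\notin E''$ in both cases. So there is a linear form $\xi$ with $\xi(e_{q_j})=1$ that vanishes on $E''$ and on all $e_w$, $w\in S_0$. This form vanishes on $U'_v$ unless $v$ is adjacent to some $q_h$ with $m<h\le j$. Now apply Lemma \ref{forms}(ii) to $\xi$ and the forms $\xi_w$, $w\in Z_0$.
\end{proof}

Let $H^*=H-V(T')$. We shall show that $(H^*,U)$ is anchored, which is the desired contradiction. Fix a nonempty set $C\subseteq V(H^*)$, and put
\[
\Gamma=N_{H^*}(C)\cup(C\setminus Q_j).
\]

\begin{claim}\label{line}
If $q_g\in C\cap Q_j$, then $p(q_g)\in U(C)+\langle p(w):w\in\Gamma\cap Q_{j+1}\rangle$.
\end{claim}
\begin{proof}
Walk from $q_g$ toward $q_0$. Either we meet a vertex of $N_{H^*}(C)$, or $q_0\in C$ and so $a\in U(C)$. Now walk in the other direction. Either we meet a vertex of $\Gamma\cap Q_{j+1}$, or $j=\ell+1$ and $q_\ell\in C$, so that $b\in U(C)$. We obtain two distinct points of the line through $a$ and $f_j$, and their span contains $p(q_g)$.
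\end{proof}

We distinguish three positions of $C$.

\medskip
{\bf Case A.} $C\cap F\ne\emptyset$.

For $D\subseteq V(H^*)\setminus Q_j$, put
\[
W^*(D)=U(D)+\langle p(w):w\in N_{H^*}[D]\rangle,\qquad\mu(D)=\dim W^*(D)-|D|.
\]
Since $W^*(D\cup D')=W^*(D)+W^*(D')$ and $W^*(D\cap D')\subseteq W^*(D)\cap W^*(D')$, the function $\mu$ is submodular. Let $C_1=C\setminus Q_j$. By Claim \ref{line}, the space $W^*(C_1)$ lies in $U(C)+\langle p(w):w\in\Gamma\rangle$. Hence $\lambda_{H^*,U}(C)\ge\mu(C_1)$.

On subsets of $F^*$, the function $\mu$ agrees with $\lambda_{H[F^*],U'}$. By Claim \ref{copy}, we therefore have $\mu(C_1\cap F^*)\ge k$, $U'(F^*)=E'$ and $\mu(F^*)=k$. From $U'(F^*)=E'$ we also get
\[
W_j(C_1\cup F)\subseteq W^*(C_1\cup F^*)+\langle e_w:w\in V(T')\rangle.
\]
So $\mu(C_1\cup F^*)\ge\lambda_j(C_1\cup F)\ge k$. Submodularity now gives $\mu(C_1)\ge k$.

\medskip
{\bf Case B.} $C\subseteq S\cup Q_j$.

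If $C$ meets $Q_{j+1}$, let $z$ be the vertex of $C\cap Q_{j+1}$ with the largest index. Otherwise, let $z$ be any vertex of $C$. Every neighbor of $z$ in $C$ lies in $S_0$, except possibly the predecessor of $z$ on $Q$ when $z\in Q_{j+1}$.

The neighbors of $z$ in $C\cap S_0$ are matched to distinct vertices of $F^*$. These vertices lie in $N_{H^*}(C)$, and they are not adjacent to $z$ because $H$ is bipartite. Suppose that $z=q_g\in Q_{j+1}$ and $q_{g-1}\in C$. If $q_0,\dots,q_g$ all lie in $C$, then $U(C)\supseteq L+U_z\supsetneq U_z$. If not, then some $q_h$ with $h\le g-2$ lies in $N_{H^*}(C)$; it is not in $F^*$ and is not adjacent to $z$. In all cases, by Lemma \ref{basic}(i),
\[
\lambda_{H^*,U}(C)\ge d_{H^*}(z)+\dim U_z\ge k.
\]

\medskip
{\bf Case C.} $C\cap F=\emptyset$ and $C'=C\setminus(S\cup Q_j)\ne\emptyset$.

Let $Z=C\cap S$ and $M=U(C)+\langle p(w):w\in\Gamma\setminus F\rangle$. The set $C'$ has no neighbor in $F$, so Claim \ref{line} gives $W_j(C')\subseteq M$. Thus
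\begin{equation}\label{chain}
\dim U(C)+|\Gamma\setminus F|\ge\dim M\ge\dim W_j(C')\ge k+|C'|.
\end{equation}
Since $|\Gamma\setminus F|=|N(C)\setminus F|+|C'|+|Z|$, it follows that
\[
\lambda_{H^*,U}(C)\ge k-|Z|+|N(C)\cap F^*|.
\]
By Claim \ref{copy}, we have $|N(C)\cap F^*|\ge|Z|$ if $q_j\notin Z$, and also if we are in Case 3. Suppose, to the contrary, that $\lambda_{H^*,U}(C)<k$. Then we are in Case 2, $q_j\in Z$, $|N(C)\cap F^*|=|Z|-1$, and equality holds throughout \eqref{chain}.

By Claim \ref{segment}, some $q_h$ with $m(F)<h<j$ is not in $C$. Take $h$ maximum, so that $q_h\in\Gamma$. The space $W_j(C')=M$ contains $e_{q_j}$. It also contains $f_{j+1}$, because $q_{j+1}\in\Gamma\setminus F$ if $j<\ell$, and $b\in U(C)$ if $j=\ell$. Hence $C'$ is tight. If $j<\ell$, then $e_{q_{j+1}}\in W_j(F)$ shows that $q_{j+1}\in S$. So $C'$ is disjoint from $Q_{j+2}$, and the choice of $F$ gives
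\[
m(C')\le m(F)<h\le j-1.
\]
Therefore $a\in U(C')$, or $C'$ has a neighbor $q_g$ with $g<h$. In the latter case, walk from $q_g$ toward $q_0$. We conclude that $a\in U(C)$, or that $q_{g'}\in\Gamma$ for some $g'<h$. But $p(q_h)$ and $p(q_j)$ already span $\langle a,f_j\rangle$. So the vectors $p(w)$, $w\in\Gamma\setminus F$, are dependent modulo $U(C)$. This contradicts equality in \eqref{chain}, and Theorem \ref{anch} is proved.
\end{proof}

\subsection{Completion of the proof}\label{subexact}

\begin{proof}[Proof of Theorem \ref{exact}]
Let $t=\max\{|X|,|Y|\}$, let $F$ be the vertex set of a fragment to $S$, and let $\bar F=V(G)\setminus(F\cup S)$. Every nonempty subset of $F$ or of $\bar F$ has at least $k$ neighbors in $G$. Both $G[F]$ and $G[\bar F]$ have minimum degree at least $t$. Considering the neighbors of the two ends of an edge, we get $|F|,|\bar F|\ge2(k+t)-k=k+2t$.

Let $E$ have basis $\{e_s:s\in S\}$, and put $U_v=\langle e_s:s\in N_G(v)\cap S\rangle$ for $v\in F$. Then $\lambda_{G[F],U}(C)=|N_G(C)|$ for $C\subseteq F$, so Theorem \ref{anch} applies. We obtain a copy $T'$ of $T$ in $G[F]$ with the following property. If $G^*=G-V(T')$ and $F^*=F\setminus V(T')$, then every nonempty subset of $F^*$ or of $\bar F$ has at least $k$ neighbors in $G^*$. Also, $\delta(G^*)\ge k$ and $|F^*|,|\bar F|\ge k$.

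Suppose that $G^*$ is not $k$-connected. Then $V(G^*)$ has a partition $P,R,P'$ with $|R|\le k-1$, with $P$ and $P'$ nonempty, and with no edge between $P$ and $P'$. By Lemma \ref{basic}(iii), each of $P$ and $P'$ meets $F^*\cup\bar F$. Each of $F^*$ and $\bar F$ meets $P\cup P'$. So we may name the sides such that $P\cap F^*$ and $P'\cap\bar F$ are nonempty. Then
\[
2k\le|N_{G^*}(P\cap F^*)|+|N_{G^*}(P'\cap\bar F)|\le|S|+|R|<2k,
\]
a contradiction.
\end{proof}

\section{Proof of Theorem \ref{large}}\label{seclarge}

Let $G$ and $T$ be as in Theorem \ref{large}, and put $t=\delta(G)-k$. Then $t\ge\max\{|X|,|Y|,9k-17\}$. Since $G$ need not have a cut set of size $k$, we look for another structure to take the place of $S$.

\subsection{The case of a base disjoint from a copy}

\begin{definition}
Let $\mathcal D$ be a family of at least $k$ pairwise disjoint vertex sets of $G$, each consisting of one vertex or of two adjacent vertices, and let $D$ be their union. We call $\mathcal D$ a \emph{base} if the following hold.
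\begin{enumerate}[label=(\roman*)]
\item For every $R\subseteq D$ with $|R|\le k-1$, the members of $\mathcal D$ that are disjoint from $R$ lie in a single component of $G[D]-R$.
\item For every nonempty $C\subseteq V(G)\setminus D$, the sum of $|N_G(C)\setminus D|$ and the number of members of $\mathcal D$ that meet $N_G(C)$ is at least $k$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{base}
If $\mathcal D$ is a base and $G-D$ contains a copy of $T$, then $G$ contains a copy $T'$ of $T$ with $\kappa(G-V(T'))\ge k$. The same conclusion holds if some $k$-connected subgraph of $G$ is disjoint from some copy of $T$.
\end{lemma}
\begin{proof}
Give each member of $\mathcal D$ a vector in $\mathbb R^k$ so that any $k$ of these vectors are independent. Let $H=G-D$. For $v\in V(H)$, let $U_v$ be spanned by the vectors of the members that meet $N_G(v)$. As $G$ is bipartite, $v$ has at most one neighbor in each member. So $v$ is full or $d_H(v)+\dim U_v=d_G(v)\ge k+t$. By (ii), the pair $(H,U)$ is anchored. Let $T'$ be given by Theorem \ref{anch}, and let $G^*=G-V(T')$. Then $\delta(G^*)\ge k$.

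Suppose that $G^*-R$ is disconnected for some $R$ with $|R|\le k-1$. By (i), some component $P$ of $G^*-R$ contains no member of $\mathcal D$. Then every member that meets $V(P)\cup R$ meets $R$. Hence $|V(P)\cap D|\le k-1$, and $C=V(P)\setminus D$ is nonempty by Lemma \ref{basic}(iii). But
\[
\lambda_{H-V(T'),U}(C)\le|R\setminus D|+|R\cap D|\le k-1,
\]
a contradiction.

For the last statement, take the single vertices of the $k$-connected subgraph as the members of $\mathcal D$. Condition (i) is clear. Condition (ii) holds because $N_G(C)$ either contains $D$ or is a cut set of $G$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{large}]
By Lemma \ref{base}, we may assume that
\begin{equation}\label{assume}
\text{no $k$-connected subgraph of $G$ is disjoint from a copy of $T$.}
\end{equation}
Add leaves to $T$ to obtain a tree with exactly $t$ vertices in each class. Let $T_1$ be a copy of this tree in $G$, and let $H=G-V(T_1)$. Then $\delta(H)\ge k$, and $H$ has no $k$-connected subgraph. As $H$ contains an edge if $k=1$ and a cycle if $k=2$, we have $k\ge3$.

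Let $A$ and $B$ be the sides of $H$, with $|A|=k+\rho\ge|B|\ge k$. Let $B'$ be the set of the $t$ vertices of $T_1$ on the side of $B$. A vertex $x\in A$ has at most $d_H(x)-k$ non-neighbors in $B'$. By Lemma \ref{krone}, the number of nonadjacent pairs between $A$ and $B'$ is at most
\[
e(H)-k|A|\le(k-1)(k+2\rho+1)-k(k+\rho)=(k-2)\rho-1.
\]
In particular, $\rho\ge1$. Let $r=\min\{\rho,k\}$, and let $A_0$ consist of $k+r$ vertices of $A$ with the fewest non-neighbors in $B'$. The number of nonadjacent pairs between $A_0$ and $B'$ is at most
\[
\frac{(k-2)\rho(k+r)}{k+\rho}\le2(k-2)r.
\]

Let $D_B$ consist of $k$ vertices of $B'$ with the fewest non-neighbors in $A_0$. Since $t-k+1\ge8(k-2)$, each of them has at most $r/4\le k/4$ non-neighbors in $A_0$. Let $D_A$ consist of $k$ vertices of $A_0$ with the fewest non-neighbors in $D_B$. Each of them has at most $(kr/4)/(r+1)<k/4$ non-neighbors in $D_B$.

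Put $D=D_A\cup D_B$. Then $G[D]$ has $k$ vertices on each side and minimum degree at least $3k/4$. By Hall's theorem, it has a perfect matching $\mathcal D$. Moreover, $\delta(G-D)\ge t$, so $G-D$ contains a copy of $T$. By Lemma \ref{base}, it remains to show that $\mathcal D$ is a base.

For (i), let $R\subseteq D$, and suppose that two different components $P$ and $P'$ of $G[D]-R$ each contain an edge. The ends of an edge have at least $3k/2$ distinct neighbors in $D$. Hence
\[
3k\le(|P|+|R|)+(|P'|+|R|)\le2k+|R|,
\]
and so $|R|\ge k$.

Suppose that (ii) fails for a set $C$. Then some member of $\mathcal D$ misses $N_G(C)$, so $\bar C=V(G)\setminus N_G[C]$ is nonempty. Every vertex has at most one neighbor in each member of $\mathcal D$, and hence at most $k-1$ neighbors in $N_G(C)$. Thus $G[C]$ and $G[\bar C]$ have minimum degree at least $t+1\ge2(k-1)$. The first contains a copy of $T$, and the second contains a $k$-connected subgraph by Lemma \ref{krone}. This contradicts \eqref{assume}.
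\end{proof}

\section{Proof of Proposition \ref{move}}\label{secmove}

Call a vertex of $H$ \emph{low} if its degree is at most $t$, and \emph{high} otherwise. Fix an embedding $\phi$ of $T$ in $H$. We may assume that its image contains every low vertex. Color each vertex of $T$ by the side of $H$ that contains its image.

Let $L$ be the set of vertices of $T$ with a low image, and root $T$ at a vertex $\rho\in L$. A \emph{leaf} is a vertex without children, and $T_v$ is the subtree formed by $v$ and its descendants. Let $T_0$ be the smallest subtree containing $L$. All vertices of $W=V(H)\setminus\phi(V(T_0))$ are high.

For $v\in V(T)$, let $\beta(v)$ be a leaf of $T_v$ with the color of $v$, if there is one. Otherwise, let $\beta(v)$ be the parent of a deepest leaf of $T_v$. In the latter case, $\beta(v)$ lies in $T_v$, has the color of $v$, and has only leaves as children.

For $p\in L$, let $K_p$ be the set of children of $p$ outside $T_0$. Call $p$ \emph{special} if it has no child in $T_0$ and $\beta(p)$ is not a leaf. Let $D_p$ be the set of leaves of $T_p$ if $p$ is special, and let $D_p=K_p$ otherwise. The sets $D_p$ are pairwise disjoint and avoid $T_0$. Also, $|D_p|\ge|K_p|$, and all vertices of $D_p$ have the color opposite to that of $p$.

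A \emph{reservation} is a family of pairwise disjoint sets $R_p\subseteq N_H(\phi(p))\cap W$, $p\in L$, with $|K_p|\le|R_p|\le|D_p|$. The sets $\phi(K_p)$ form one. Choose a reservation with $\sum_p|R_p|$ maximum. Let $C$ be the smallest set that contains all unreserved vertices of $W$ and contains $R_p$ whenever $\phi(p)$ has a neighbor in $C$. Call $p\in L$ \emph{open} if $\phi(p)$ has a neighbor in $C$, and \emph{closed} otherwise. Thus $W\setminus C$ is the union of the sets $R_p$ with $p$ closed.

\begin{claim}\label{reserve}
\begin{enumerate}[label=(\roman*)]
\item Every high vertex has a neighbor in $C$, and $C$ meets both sides of $H$.
\item Any given vertex of $C$ can be made unreserved by changing only the sets $R_p$ with $p$ open, keeping their sizes and keeping them inside $C$.
\item If $p$ is open, then $|R_p|=|D_p|$.
\end{enumerate}
\end{claim}
\begin{proof}
The set $\phi(V(T_0))\cup\bigcup_pR_p$ has at most $|T|$ vertices, and at most $t$ on each side. So $W$ has an unreserved vertex, and every high vertex has an unreserved neighbor in $W$. This proves (i).

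Let $c\in C$. By the construction of $C$, there are distinct vertices $c=c_0,c_1,\dots,c_n$ of $C$ and distinct open vertices $p_1,\dots,p_n$ such that $c_n$ is unreserved, $c_{i-1}\in R_{p_i}$, and $c_i$ is adjacent to $\phi(p_i)$. Replacing $c_{i-1}$ by $c_i$ in each $R_{p_i}$ proves (ii). If (iii) failed for $p$, we could use (ii) to release a neighbor of $\phi(p)$ and add it to $R_p$, contrary to maximality.
\end{proof}

Let $u$ be a deepest vertex of $T_0$ such that either $u=\rho$ or the image of the parent of $u$ has a neighbor in $C$. Choose $c^*\in C$ on the side of $\phi(u)$, adjacent to the image of the parent of $u$ if $u\ne\rho$. By Claim \ref{reserve}(ii), we may assume that $c^*$ is unreserved.

Let $L_u=V(T_0)\cap V(T_u)$. If $p\in L_u$ has a child in $T_0$, then $\phi(p)$ has no neighbor in $C$, so $p$ lies in $L$ and is closed. If $p\in L_u$ has no child in $T_0$, then $p\in L$ by the minimality of $T_0$. In particular, $\phi(u)$ is low. We shall construct an embedding $\psi$ of $T$ that misses $\phi(u)$.

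To begin, let $\psi(u)=c^*$, and let $\psi=\phi$ on $V(T_0)\setminus L_u$. For each $p\in L\setminus L_u$, let $\psi$ map $K_p$ injectively into $R_p$. This embeds a subtree containing $\rho$, and every mapped vertex with an unmapped child has a high image.

Next we declare certain unused vertices of $H$ \emph{blocked}, and assign to each of them a vertex of $T$, called its \emph{charge}.
\begin{enumerate}[label=(\alph*)]
\item If $p\in L\setminus L_u$ is special, charge the vertices of $R_p\setminus\psi(K_p)$ to distinct leaves in $D_p\setminus K_p$.
\item If $p\in L_u$ is special, charge the vertices of $R_p$ to distinct leaves in $D_p$.
\item If $p\in L_u$ is closed and not special, charge the vertices of $R_p$ bijectively to the vertices $\beta(w)$, $w\in K_p$.
\item If $p\in L_u\setminus\{u\}$ is open, charge $\phi(p)$ to $\beta(p)$.
\item If $p\in L_u\setminus\{u\}$ is closed, charge $\phi(p)$ to $p$, and call $\phi(p)$ \emph{idle}.
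\end{enumerate}
In (a), (b) and (d), the vertex $p$ has no child in $T_0$. It follows that all charges are distinct and unmapped. Each blocked vertex lies on the side given by the color of its charge. Call a vertex \emph{free} if it is not blocked, is not in the current image of $\psi$, and is not $\phi(u)$. Every free vertex lies in $C$, and no vertex of $C$ has an idle neighbor.

We shall repeatedly use the following observation.
\begin{itemize}
\item[$(*)$] Let $v$ be an unmapped vertex whose parent has a high image $c$. Let $O$ be a set of blocked vertices whose charges are unmapped and different from $v$. Then $c$ has a neighbor outside $O\cup\{\phi(u)\}$ and outside the current image of $\psi$.
\end{itemize}
Indeed, on the side of $v$, the image and $O$ together have at most $t-1$ vertices, whereas $c$ has at least $t+1$ neighbors.

Let $b_1,\dots,b_n$ be the charges of types (c) and (d) that are not leaves, in nonincreasing order of their numbers of children. They lie in $T_u-u$ and have only leaves as children. We extend $\psi$ in four steps.

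\medskip
{\bf Step 1.} Map the unmapped non-leaves outside $T_u$ to free vertices, parents before children. This is possible by $(*)$, with $O$ the set of all blocked vertices.

{\bf Step 2.} Map the non-leaves of $T_u-u$ other than $b_1,\dots,b_n$ to free vertices, parents before children. The parent of each is mapped into $C$, so its image has no idle neighbor. Hence we may use $(*)$ with $O$ the set of blocked vertices that are not idle.

{\bf Step 3.} Map $b_1,\dots,b_n$ in this order. The parent of $b_i$ is mapped into $C$. Use $(*)$ with $O$ the set of non-idle blocked vertices that are charged to leaves or to some $b_h$ with $h>i$. Then $\psi(b_i)$ is free, or it is a blocked vertex charged to some $b_h$ with $h\le i$.

If $\psi(b_i)$ is low, then $\psi(b_i)=\phi(p)$ for an open special vertex $p\in L_u$ with $\beta(p)=b_h$. By Claim \ref{reserve}(iii), $|R_p|=|D_p|$. This is at least the number of children of $b_h$, and hence of $b_i$. No vertex of $R_p$ has been used, since these vertices are charged to leaves.

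{\bf Step 4.} For each $b_i$ with a low image $\phi(p)$, map the children of $b_i$ into $R_p$. Every vertex that is still unmapped is now a leaf whose parent has a high image. Map these leaves using $(*)$ with $O=\emptyset$.
\medskip

The resulting copy of $T$ misses the low vertex $\phi(u)$. This proves Proposition \ref{move}.\hfill$\square$

\end{document}
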